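\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\;\mathrm{d}x}
\newcommand{\ds}{\;\mathrm{d}s}
\newcommand{\dmu}{\;\mathrm{d}\mu}
\newcommand{\dH}{\;\mathrm{d}\mathcal{H}^1}

\begin{document}

\title[A Short Proof for the Biharmonic Alt-Caffarelli Problem]{A Short Proof of Regularity for the Biharmonic Alt-Caffarelli Problem in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M\"uller's theorem that minimizers of the planar biharmonic Alt-Caffarelli problem with positive Navier data are of class $C^2$ and have no critical zeros. The main tool is a scaling estimate: at a critical zero, a minimizer would be radial up to an error of quadratic order. The proof needs no semiconvexity, blow-ups, inner variations or sets of finite perimeter.
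\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Context}
Replacing the Dirichlet integral in the functional of Alt and Caffarelli \cite{AC} by a bending energy leads to
\begin{equation*}
\E(u) := \int_\Omega (\Delta u)^2 \dx + |\{u>0\}|,
\end{equation*}
where $|\cdot|$ is Lebesgue measure. This functional was introduced by Dipierro, Karakhanyan and Valdinoci \cite{DKV}. The central difficulty in its regularity theory is the \emph{singular nodal set} $\{u=0,\ \nabla u=0\}$ of a minimizer. M\"uller \cite{M1} proved that this set is empty in two dimensions if the boundary data are positive. He deduced that minimizers and their free boundaries are $C^2$, and from there he reached the optimal $C^{2,1}$-regularity in \cite{M2}. The problem with $|\{u\neq 0\}|$ in place of $|\{u>0\}|$ behaves differently, see \cite{GM,LN,DHN}.

The proof in \cite{M1} first shows that minimizers are semiconvex and determines the Lebesgue points of their Hessian. At a singular point which is a Lebesgue point, a version of Aleksandrov's theorem provides a quadratic blow-up, and three separate arguments exclude the possible quadratic forms. The remaining singular points are removed by capacity estimates, local convexity and biharmonic replacement. The Euler-Lagrange equation is then derived by inner variations and the theory of sets of finite perimeter. The only other proof known to us is that of the anisotropic generalization \cite{M3}, which follows the same plan. Our purpose is to give a direct proof that uses none of these tools.

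\subsection{Model and Main Result}

\begin{definition}[Admissible Functions and Minimizers]
Let $\Omega\subset\R^2$ be a bounded domain of class $C^2$, and let $u_0\in C^\infty(\overline\Omega)$ satisfy $u_0\geq\delta>0$ on $\partial\Omega$. A \emph{minimizer} is a function at which $\E$ attains its infimum over
\begin{equation*}
\A(u_0) := \{u\in W^{2,2}(\Omega) : u-u_0\in W_0^{1,2}(\Omega)\}.
\end{equation*}
\end{definition}

\begin{theorem}[{Regularity and Nodal Set, \cite[Theorem 1.4]{M1}}]\label{thm:main}
Every minimizer $u$ has the following properties.
\begin{enumerate}
\item $u\in C^2(\Omega)\cap W^{3,q}_{loc}(\Omega)$ for all $q\in[1,2)$.
\item $\partial\{u<0\}=\{u=0\}$. This set has finite $\mathcal{H}^1$-measure, and $\nabla u$ vanishes nowhere on it.
\item $\{u<0\}$ is a finite (possibly empty) union of disjoint domains with $C^2$-boundary.
\item For all $\phi\in W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)$,
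\begin{equation*}
2\int_\Omega\Delta u\,\Delta\phi\dx = -\int_{\{u=0\}}\frac{\phi}{|\nabla u|}\dH .
\end{equation*}
\end{enumerate}
\end{theorem}

The idea is as follows. By minimality, $\mu:=-2\Delta^2u$ is a nonnegative measure. If the origin is a singular point, the scaling of the fundamental solution gives
\begin{equation}\label{eq:idea}
\frac{u(x)}{|x|^2} = \frac{1}{16\pi}\int\log\frac{1}{|x|+|y|}\dmu(y) + O(1) \qquad (x\to0).
\end{equation}
The integral is monotone in $|x|$. It cannot tend to infinity, since then $u$ would be positive in a punctured disc, and minimality would force $\mu$ to vanish near the origin. Hence $u\leq M|x|^2$ and $\mu(\{0\})=0$. But $u$ is strictly subharmonic, so the quadratic bound makes it positive on a fixed fraction of every small disc around the origin. Lowering $u$ by $t$ near the origin therefore saves an area of order $t$ and costs only $o(t)$ in bending energy. This contradicts minimality.

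Several ingredients come from earlier work, and we reprove them here. The measure $\mu$, the representation by the fundamental solution and the positivity of $\Delta u$ are all used in \cite{M1}. The two comparisons in Corollary \ref{cor:tests} are general forms of those in \cite[Corollary 4.7 and Lemma 4.4]{M1}, where they are applied at strict local minima. Formula \eqref{eq:idea} is an integrated form of Frehse's observation \cite{F}, also used in \cite{CF,M1,M3}, that the trace-free Hessian of the fundamental solution is bounded. The simplification lies in using it at the level of $u$ rather than $D^2u$. There it holds at every point, and the resulting upper bound is enough, so no blow-up has to be constructed or classified. In addition, we identify $\mu$ by the same variations $u-t\phi$ that define it.

Section \ref{sec:prelim} collects the consequences of minimality, and Section \ref{sec:expansion} proves \eqref{eq:idea}. Singular points are excluded in Section \ref{sec:singular}, and Sections \ref{sec:nodal} and \ref{sec:proof} complete the proof. Section \ref{sec:closing}, which is not needed for Theorem \ref{thm:main}, applies the method to Dirichlet boundary conditions.

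\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}
We fix a minimizer $u$ and write
\begin{equation*}
X:=W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega), \qquad \Gamma:=\{u=0\}, \qquad B_r:=B_r(0).
\end{equation*}
Since $W^{2,2}(\Omega)\subset C(\overline\Omega)$ and $u\geq\delta$ on $\partial\Omega$, both $\Gamma$ and $\{u\leq0\}$ are compact subsets of $\Omega$. Constants $C$ may depend on $u$ and change from line to line. We use the following textbook facts.
\begin{itemize}
\item[(A)] A nonnegative distribution is a Radon measure \cite[Theorem 6.22]{LL}. A distribution $h$ with $\Delta^2h=0$ is a smooth function (Weyl's lemma).
\item[(B)] For $0\leq f\in C_0^\infty(\Omega)$ there is $0\leq\phi\in X$ with $-\Delta\phi=f$ \cite[Theorems 8.1, 8.3 and 8.12]{GT}.
\item[(C)] A continuous function with nonnegative distributional Laplacian satisfies the sub-mean value inequality. If $0\leq v\in L^1_{loc}(\Omega)$ and $\Delta v\leq0$ in distributions, then either $v=0$ a.e., or $v$ has a positive essential lower bound on each compact subset of $\Omega$ (strong minimum principle). See \cite[Theorems 9.3 and 9.4]{LL}.
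\end{itemize}

\subsection{Variational Inequality}
For $\phi\in X$ and $t\in\R$, the area saved by passing from $u$ to $u-t\phi$ is
\begin{equation*}
m_\phi(t) := |\{u>0\}| - |\{u>t\phi\}| .
\end{equation*}

\begin{lemma}[The Biharmonic Measure]\label{lem:measure}
There is a finite measure $\mu\geq0$ supported in $\Gamma$ such that, for all $\phi\in X$ and $t\in\R$,
\begin{gather}
2\int_\Omega\Delta u\,\Delta\phi\dx = -\int\phi\dmu, \label{eq:EL}\\
m_\phi(t) \leq t\int\phi\dmu + t^2\|\Delta\phi\|_{L^2}^2 . \label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
Put $L(\phi):=-2\int_\Omega\Delta u\,\Delta\phi\dx$. The inequality $\E(u)\leq\E(u-t\phi)$ reads
\begin{equation*}
m_\phi(t)\leq tL(\phi)+t^2\|\Delta\phi\|_{L^2}^2 .
\end{equation*}
If $\phi\geq0$, then $m_\phi(t)\geq0$ for $t>0$, so $L(\phi)\geq0$. If $\phi$ vanishes near $\Gamma$, then $|u|$ has a positive minimum on the support of $\phi$ in $\overline\Omega$. In this case $m_\phi(t)=0$ for small $|t|$, so $L(\phi)=0$.

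By (A), $L$ is given on $C_0^\infty(\Omega)$ by a Radon measure $\mu$. It is supported in the compact set $\Gamma$ and hence finite. By mollification, $L(\phi)=\int\phi\dmu$ for all $\phi\in X$ with compact support in $\Omega$. Every $\phi\in X$ is the sum of such a function and one that vanishes near $\Gamma$, so the identity holds on $X$.
\end{proof}

\begin{cor}[Two Comparisons]\label{cor:tests}
\leavevmode
\begin{enumerate}
\item If $u>0$ a.e.\ in an open set $U\subset\Omega$, then $\mu(U)=0$.
\item For every $x_0\in\Omega$,
\begin{equation*}
\limsup_{r,t\to0+}\frac{|\{0<u\leq t\}\cap B_r(x_0)|}{t}\leq\mu(\{x_0\}).
\end{equation*}
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $\phi\in C_0^\infty(U)$ we have $m_\phi(t)\geq0$ for both signs of $t$. Thus \eqref{eq:var} gives $\int\phi\dmu=0$.

(2) Let $B_{2\rho}(x_0)\subset\Omega$, and choose $\eta\in C_0^\infty(B_{2\rho}(x_0))$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_\rho(x_0)$. For $r<\rho$ and $t>0$, \eqref{eq:var} gives
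\begin{equation*}
|\{0<u\leq t\}\cap B_r(x_0)| \leq m_\eta(t) \leq t\,\mu(B_{2\rho}(x_0)) + t^2\|\Delta\eta\|_{L^2}^2 .
\end{equation*}
Divide by $t$, let $r,t\to0$, and then let $\rho\to0$.
\end{proof}

\begin{lemma}[Strict Subharmonicity]\label{lem:subharm}
If $\Gamma\neq\emptyset$, then $\Delta u$ has a positive essential lower bound on each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
For $f$ and $\phi$ as in (B), \eqref{eq:EL} gives $2\int_\Omega f\Delta u\dx=\int\phi\dmu\geq0$. Hence $v:=\Delta u\geq0$. Moreover $\Delta v=-\mu/2\leq0$. If $v=0$, then $u$ is harmonic, so $u\geq\delta$ and $\Gamma=\emptyset$. The claim now follows from (C).
\end{proof}

\section{Regularity and a Radial Expansion}\label{sec:expansion}

Let $F(z):=|z|^2\log|z|$, with $F(0):=0$. Then $F\in C^1(\R^2)$, and for $z\neq0$
\begin{equation}\label{eq:F}
|D^2F(z)|\leq C\bigl(1+\bigl|\log|z|\bigr|\bigr), \qquad |D^3F(z)|\leq \frac{C}{|z|}.
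\end{equation}
In particular $F\in W^{3,q}_{loc}(\R^2)$ for $1\leq q<2$. From $\Delta F=4\log|z|+4$ we get $\Delta^2F=8\pi\delta_0$.

\begin{lemma}[Representation]\label{lem:rep}
There is $h\in C^\infty(\Omega)$ with $u=h-\frac{1}{16\pi}F*\mu$ in $\Omega$. In particular, $u\in C^1(\Omega)\cap W^{3,q}_{loc}(\Omega)$ for $1\leq q<2$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, $h:=u+\frac1{16\pi}F*\mu$ satisfies $\Delta^2h=0$ in $\Omega$, so it is smooth. Convolution with a finite, compactly supported measure preserves both $C^1(\R^2)$ and $W^{3,q}_{loc}(\R^2)$.
\end{proof}

\begin{lemma}[Scaling Estimate]\label{lem:kernel}
Let $T(z,w):=F(z+w)-F(z)-\nabla F(z)\cdot w$. For all $z,w\in\R^2$ with $w\neq0$,
\begin{equation*}
\bigl|\,T(z,w)-|w|^2\log(|z|+|w|)\,\bigr|\leq C|w|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
For $\lambda>0$ we have $F(\lambda z)=\lambda^2(F(z)+|z|^2\log\lambda)$. Together with the identity $|z+w|^2-|z|^2-2z\cdot w=|w|^2$, this gives
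\begin{equation*}
T(\lambda z,\lambda w)=\lambda^2\bigl(T(z,w)+|w|^2\log\lambda\bigr).
\end{equation*}
So both sides of the claim are homogeneous of degree two in $(z,w)$. We may therefore assume $|z|+|w|=1$, and we must show $|T(z,w)|\leq C|w|^2$. For $|w|\geq\frac14$ this holds because $T$ is continuous. For $|w|<\frac14$ the segment from $z$ to $z+w$ lies in $\overline{B_1}\setminus B_{1/2}$, where $F$ is smooth, and Taylor's theorem applies.
\end{proof}

For $p\in\Omega$ and $r>0$ define
\begin{equation*}
a_p(r):=\frac1{16\pi}\int\log\frac{1}{r+|y-p|}\dmu(y).
\end{equation*}

\begin{cor}[Radial Expansion]\label{cor:expansion}
For each closed disc $B\subset\Omega$ there is $C$ such that, for all distinct $x,p\in B$,
\begin{equation*}
\left|\frac{u(x)-u(p)-\nabla u(p)\cdot(x-p)}{|x-p|^2}-a_p(|x-p|)\right|\leq C .
\end{equation*}
\end{cor}

\begin{proof}
Use Lemma \ref{lem:rep}. For $h$, apply Taylor's theorem. For $F*\mu$, apply Lemma \ref{lem:kernel} with $z=p-y$ and $w=x-p$, and integrate in $y$ with respect to $\mu$.
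\end{proof}

\section{Absence of Singular Nodal Points}\label{sec:singular}

\begin{lemma}[Quadratic Growth]\label{lem:growth}
Suppose that $0\in\Gamma$ and $\nabla u(0)=0$. Then $\mu(\{0\})=0$, and there is $M>0$ such that $u(x)\leq M|x|^2$ near $0$.
\end{lemma}

\begin{proof}
Corollary \ref{cor:expansion} gives $u(x)=|x|^2\bigl(a_0(|x|)+O(1)\bigr)$. By monotone convergence, as $r\downarrow0$,
\begin{equation*}
a_0(r)\ \uparrow\ \alpha:=\frac1{16\pi}\int\log\frac1{|y|}\dmu(y)\in(-\infty,\infty].
\end{equation*}
If $\alpha=\infty$, then $u>0$ in $B_\rho\setminus\{0\}$ for some $\rho>0$. Corollary \ref{cor:tests}(1) then gives $\mu(B_\rho)=0$, which makes $\alpha$ finite, a contradiction. Hence $\alpha<\infty$, and both claims follow.
\end{proof}

\begin{prop}[Nonvanishing Gradient]\label{prop:gradient}
We have $\nabla u\neq0$ on $\Gamma$.
\end{prop}

\begin{proof}
Otherwise we may translate so that Lemma \ref{lem:growth} applies. By Lemma \ref{lem:subharm} there is $c>0$ such that $u-c|x|^2$ is subharmonic near $0$. This function vanishes at $0$, so for small $r$ the sub-mean value inequality and the bound $u\leq M|x|^2$ yield
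\begin{equation*}
\frac{\pi c}{2}\,r^4=\int_{B_r}c|x|^2\dx\leq\int_{B_r}u\dx\leq Mr^2\,|\{0<u\leq Mr^2\}\cap B_r| .
\end{equation*}
Corollary \ref{cor:tests}(2) with $t=Mr^2$ now gives $\mu(\{0\})\geq\frac{\pi c}{2M^2}>0$. This contradicts Lemma \ref{lem:growth}.
\end{proof}

\section{Nodal Set and Biharmonic Measure}\label{sec:nodal}

We know that $u\in C^1(\Omega)$ and $\nabla u\neq0$ on $\Gamma$. So each point of $\Gamma$ lies in an open rectangle $Q=I\times J\Subset\Omega$, in suitably rotated coordinates, such that
\begin{equation}\label{eq:chart}
\partial_2u>0\text{ on }\overline Q,\qquad u<0\text{ on }\overline I\times\{\inf J\},\qquad u>0\text{ on }\overline I\times\{\sup J\}.
\end{equation}
By the implicit function theorem, $\Gamma\cap Q$ is the graph of a function $g\in C^1(\overline I)$, and $Q^-:=\{u<0\}\cap Q$ is the connected region below this graph. We fix finitely many such rectangles $Q_1,\dots,Q_k$ that cover the compact set $\Gamma$. In particular, $\mathcal H^1(\Gamma)<\infty$.

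\begin{lemma}[Identification of the Measure]\label{lem:identify}
We have $\mu=|\nabla u|^{-1}\,\mathcal H^1\llcorner\Gamma$. Moreover, $\mu(B_r(x))\leq Cr$ for all $x\in\R^2$ and $r>0$.
\end{lemma}

\begin{proof}
Since $\mu$ is supported in $\Gamma$, it suffices to consider its restriction to one rectangle $Q=Q_j$. Let $\phi\in C_0^\infty(Q)$. For small $|t|$ the function $u-t\phi$ also satisfies \eqref{eq:chart}, so its zero set in $Q$ is the graph of a function $g_t$, with $g_0=g$. By the implicit function theorem, $g_t(s)$ is $C^1$ in $(s,t)$ for $s\in\overline I$ and small $|t|$, and
\begin{equation*}
\partial_tg_t(s)\big|_{t=0}=\frac{\phi}{\partial_2u}(s,g(s)).
\end{equation*}
Hence $m_\phi(t)=\int_I(g_t-g)\ds$ is differentiable at $0$. Using \eqref{eq:var} for both signs of $t$, and then $\sqrt{1+(g')^2}=|\nabla u|/\partial_2u$, we obtain
\begin{equation*}
\int\phi\dmu=m_\phi'(0)=\int_I\frac{\phi}{\partial_2u}(s,g(s))\ds=\int_\Gamma\frac{\phi}{|\nabla u|}\dH .
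\end{equation*}
This identifies $\mu$ in $Q$. It also shows that $\mu(B_r(x)\cap Q)\leq2r/\min_{\overline Q}\partial_2u$.
\end{proof}

\begin{lemma}[$C^2$-Regularity]\label{lem:C2}
We have $u\in C^2(\Omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rep} it suffices to show that $D^2F*\mu$, the weak Hessian of $F*\mu$, is continuous. By \eqref{eq:F}, the kernels $K_n(z):=\min\{1,2^n|z|\}\,D^2F(z)$ extend continuously to $z=0$, so each $K_n*\mu$ is continuous. By Lemma \ref{lem:identify}, $\mu$ has no atoms. Splitting $B_{2^{-n}}(x)\setminus\{x\}$ into dyadic annuli, we find
\begin{equation*}
|(D^2F-K_n)*\mu|(x)\leq C\sum_{j\geq n}(1+j)\,\mu(B_{2^{-j}}(x))\leq C\sum_{j\geq n}(1+j)\,2^{-j}.
\end{equation*}
Thus $K_n*\mu\to D^2F*\mu$ uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is contained in Lemmas \ref{lem:rep} and \ref{lem:C2}. Part (4) follows from \eqref{eq:EL} and Lemma \ref{lem:identify}.

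For (2), the inclusion $\partial\{u<0\}\subset\Gamma$ holds because $u$ is continuous on $\overline\Omega$ and positive on $\partial\Omega$. Proposition \ref{prop:gradient} gives $\nabla u\neq0$ on $\Gamma$, and with it the reverse inclusion. We noted in Section \ref{sec:nodal} that $\mathcal H^1(\Gamma)<\infty$.

For (3), let $G$ be a connected component of $\{u<0\}$. Its boundary is nonempty and lies in $\Gamma\subset Q_1\cup\dots\cup Q_k$. Whenever $\partial G$ meets $Q_j$, the component $G$ meets the connected set $Q_j^-$, and therefore $G\cap Q_j=Q_j^-$. Since different components are disjoint, there are at most $k$ of them. Finally, $u\in C^2(\Omega)$ implies that each $Q_j^-$ is the region below a $C^2$-graph. Hence $G$ has $C^2$-boundary.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

The Navier condition was used to exclude singular points only through Lemma \ref{lem:subharm}. In \cite[Section 11]{M1} it is asked what remains true under Dirichlet conditions, where the sign of $\Delta u$ is not available. Combining Lemma \ref{lem:growth} with the standard device of touching by a paraboloid gives a partial answer. It concerns the free boundary $\partial\{u>0\}$; we make no claim about zeros near which $u\leq0$.

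\begin{prop}[Dirichlet Boundary Conditions]
If $u$ minimizes $\E$ in $u_0+W_0^{2,2}(\Omega)$, then $\nabla u\neq0$ on $\Omega\cap\partial\{u>0\}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:measure}, Corollary \ref{cor:tests}, Section \ref{sec:expansion} and Lemma \ref{lem:growth} hold with the same proofs for $X=W_0^{2,2}(\Omega)$. Suppose that $0\in\Omega\cap\partial\{u>0\}$ and $\nabla u(0)=0$. Then $\mu(\{0\})=0$, and $u\leq M|x|^2$ on some disc $B=\overline{B_R}\subset\Omega$. The quantity $a_p(|x-p|)$ is bounded below for $x,p\in B$. After increasing $M$, Corollary \ref{cor:expansion} therefore gives
\begin{equation}\label{eq:below}
u(x)-u(p)-\nabla u(p)\cdot(x-p)\geq-4M|x-p|^2\qquad(x,p\in B).
\end{equation}

Take $z\in B_{R/3}$ with $u(z)>0$, and let $p$ maximize $u-4M|\cdot-z|^2$ over $B$. The maximum is positive, so $u(p)=Ms^2$ with $2|p-z|<s\leq|p|$. Hence $|p|<2|z|$, and $p$ is an interior point of $B$. It follows that $\nabla u(p)=8M(p-z)$, so $|\nabla u(p)|\leq4Ms$. By maximality, the left side of \eqref{eq:below} is at most $4M|x-p|^2$. For $x\in B_{s/5}(p)\subset B_{3|z|}$ we conclude that
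\begin{equation*}
|u(x)-Ms^2|\leq\Bigl(\frac45+\frac4{25}\Bigr)Ms^2<Ms^2 .
\end{equation*}
Thus $|\{0<u\leq2Ms^2\}\cap B_{3|z|}|\geq\pi s^2/25$. Now let $z\to0$ within $\{u>0\}$. Then $s\to0$, and Corollary \ref{cor:tests}(2) gives $\mu(\{0\})\geq\frac{\pi}{50M}$, a contradiction.
\end{proof}

\end{document}
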